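\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\rt}{{\mathbf{r}}}
\newcommand{\bt}{{\mathbf{b}}}
\newcommand{\Deltat}{{\boldsymbol{\Delta}}}
\newcommand{\nc}{{N_\mathrm{c}}}
\newcommand{\nf}{{n_\mathrm{f}}}
\newcommand{\cf}{{C_\mathrm{F}}}
\newcommand{\as}{\alpha_{\mathrm{s}}}
\newcommand{\abar}{\bar{\alpha}_{\mathrm{s}}}
\newcommand{\ampli}{{\mathcal{N}}}
\newcommand{\msbar}{\overline{\mathrm{MS}}}
\newcommand{\eps}{\epsilon}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\bs}{\bar{s}}

\begin{document}

\begin{center}{\Large \textbf{
Ultraperipheral collisions and the skewness\\ of the low-$x$ gluon distribution
}}\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
Exclusive vector meson production measures a generalized gluon distribution (GPD), which is usually converted into an ordinary gluon distribution by assuming the Shuvaev transform. We calculate this relation in the dipole picture. The result is valid in the $\msbar$ scheme at next-to-leading logarithmic accuracy in $1/x$, to all orders in the coupling, at any momentum transfer and for both dilute and saturated targets. We recover the Shuvaev transform at first order in the energy dependence, and obtain the series of corrections to it in closed form. The first correction to the gluon skewness factor is $(31/18-\pi^2/6)\,\as\nc/\pi$. We also obtain the leading small-$x$ poles of the off-diagonal gluon anomalous dimensions at every loop order.
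}

\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}
\vspace{10pt}

\section{Introduction}

Quarkonium photoproduction in ultraperipheral collisions at the LHC reaches gluons at smaller $x$ than the EIC will. Lappi's review~\cite{Lappi} describes how both theories of this process, the dipole picture and collinear factorization, have been taken to next-to-leading order (NLO). In that account the two are connected at leading order in the dilute limit. The step from the measured GPD to the parton distribution (PDF) is supplied separately, by the Shuvaev transform~\cite{Shuvaev}. For a gluon distribution $xg=x^{-\lambda}$ this transform gives
\begin{equation}\label{eq:shuvaev}
H_{\mathrm{Sh}}(x,\xi)=\int_0^1\ud s\,P_{1+\lambda}(s)\,\big|x+(2s-1)\xi\big|^{-\lambda},
\qquad
P_\nu(s)\equiv\frac{(s\bs)^\nu}{\mathrm{B}(\nu+1,\nu+1)},
\end{equation}
where $\xi$ is the skewness and $\bs=1-s$. The corresponding skewness factor is $R_g\equiv H(\xi,\xi)/H(2\xi,0)=1+\frac56\lambda+\mathcal{O}(\lambda^2)$. The transform is used in NLO extractions of the gluon distribution~\cite{Flett20}, and $R_g$ is routinely included in dipole model cross sections.

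The status of Eq.~\eqref{eq:shuvaev} has long been debated. It is preserved by leading order evolution, which also tends to generate it~\cite{LOevol}. Martin et al.~\cite{Martin} argued that skewness arises only in the last cell of the gluon ladder, and that the transform holds at NLO up to $\mathcal{O}(\xi)$. Kumeri\v{c}ki and M\"uller~\cite{KM} regard it as a model, and showed numerically that two-loop $\msbar$ evolution violates it by an amount that survives at small $\xi$. On the dipole side, the gluon GPD has been calculated at the classical level, where it depends on neither $x$ nor $\xi$~\cite{Hatta,Bhatta,Bhatta2}. Kovchegov, Santiago and Sun~\cite{KSS} have recently included skewness at leading logarithmic (LL) accuracy, by evaluating the dipole at the rapidity $\ln\min\{1/|x|,1/\xi\}$. This accuracy does not yet determine $R_g-1$, which is a next-to-leading logarithmic (NLL) quantity. High energy resummation has also been carried out for the quarkonium coefficient function~\cite{HEF}. To our knowledge the skewness dependence of the gluon GPD itself has not been resummed.

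Here we calculate this dependence at NLL accuracy. The main result is Eq.~\eqref{eq:main}. At $x=\xi$ it is summed in Eq.~\eqref{eq:rho}, and its first terms are
\begin{equation}\label{eq:intro}
H(\xi,\xi)=G+\frac56\,\partial_YG+\Big(\frac{31}{18}-\frac{\pi^2}{6}\Big)\abar G
+\Big(\frac{47}{27}-\frac32\zeta_3\Big)\abar^2\int_0^Y\!\ud Y'\,\Gc(Y')+\dots
\end{equation}
Here $\abar=\as\nc/\pi$, $Y=\ln(1/2\xi)$, $G=H(2\xi,0)$, and $\Gc$ is $G$ plus $\cf/\nc$ times the quark singlet momentum density. The first two terms are those of the Shuvaev transform. The others are of the same order when $\as Y\sim1$.

We first compute the one-loop GPD in the background of the target shockwave, in an arbitrary number of dimensions. We then renormalize it to all orders, and compare the result with known two-loop and forward calculations. Finally we discuss the consequences for exclusive vector meson production.

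\section{The gluon GPD in the dipole picture}

Our starting point is the weak coupling expansion of high energy amplitudes in Wilson lines~\cite{Balitsky}. We count $\as Y$ as being of order one. Thus ``relative order $\as^k$'' will mean all the terms $\as^{k}(\as Y)^n$ relative to $G$, and in particular $\partial_YG$ is of relative order $\as$. We work in $D=2-2\eps$ transverse dimensions, with a small $\eps>0$. Bare distributions carry a subscript $B$, and the coupling is bare in this section. The momentum transfer $t=-\Deltat^2$ is fixed and will not be written. At $t=0$ the forward limit $G=H(x,0)$ is $xg(x)$.

The target has a large momentum $P^+$, and its field is a shockwave at $z^-=0$. The GPD is the Fourier transform of a light ray operator~\cite{Bhatta,KSS},
\begin{align}
O(z_1,z_2,\bt)&=F^{+i}_a(z_1,\bt)\,[z_1,z_2]_{ab}\,F^{+i}_b(z_2,\bt),\\
H_B(x,\xi)&=\frac1\pi\int_{\bt}\int\ud z_1\ud z_2\;
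e^{iP^+[x(z_1-z_2)+\xi(z_1+z_2)]}\,\langle O(z_1,z_2,\bt)\rangle . \label{eq:def}
\end{align}
Here $z_{1,2}$ are minus coordinates, $[z_1,z_2]$ is an adjoint gauge link, and $\int_\bt\equiv\int\ud^D\bt\,e^{i\Deltat\cdot\bt}$. The function $H$ is even in $\xi$, and the light ray product may be taken to be time ordered~\cite{Diehl}. We denote the fundamental and adjoint Wilson lines by $U$ and $\widetilde U$, and the corresponding dipole amplitudes by $\ampli$ and $\ampli_A$.

The classical field strength is proportional to $\delta(z)$, so the phase in Eq.~\eqref{eq:def} drops out at lowest order. Writing $U^\dagger\partial_iU=iA_i^at^a$, one is left with
\begin{equation}
G_W=\frac{1}{4\pi^2\as}\int_\bt\langle A_i^aA_i^a\rangle .
\end{equation}
The same operator describes a small dipole. Expanding the Wilson lines and averaging over the direction of the dipole size $\boldsymbol{\delta}$ gives
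\begin{equation}\label{eq:small}
\int_\bt\ampli\Big(\bt+\frac{\boldsymbol{\delta}}{2},\bt-\frac{\boldsymbol{\delta}}{2}\Big)
\simeq\frac{\pi^2\as}{D\nc}\,\boldsymbol{\delta}^2\,G_W .
\end{equation}
For $D=2$ this is the leading order relation between the dipole and the gluon distribution quoted in Ref.~\cite{Lappi}.

We will need the rapidity dependence of $G_W$. In $D$ dimensions the Weizs\"acker-Williams field is proportional to $\Gamma(D/2)\pi^{-D/2}W^i(\rt)$, with $W^i=r^i/|\rt|^D$. The first equation of the Balitsky hierarchy for the operator $S_{\mathbf{xy}}=\mathrm{Tr}\,U(\mathbf{x})U^\dagger(\mathbf{y})/\nc$ is then
\begin{equation}\label{eq:bk}
\partial_Y\langle S_{\mathbf{xy}}\rangle=\frac{\as\nc\Gamma(D/2)^2}{2\pi^D}\int\ud^D\mathbf{w}\,
\big|\mathbf{W}(\mathbf{x}-\mathbf{w})-\mathbf{W}(\mathbf{y}-\mathbf{w})\big|^2
\langle S_{\mathbf{xw}}S_{\mathbf{wy}}-S_{\mathbf{xy}}\rangle .
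\end{equation}
For a small dipole at $\bt$, with $\mathbf{w}=\bt+\rt$, the direction average of the kernel is $(D-1)\boldsymbol{\delta}^2/|\rt|^{2D}$. The last factor becomes $\langle|S|^2-1\rangle=-(1-1/\nc^2)\ampli_A$. The remaining integral converges for $\eps>0$, and comparing with Eq.~\eqref{eq:small} gives
\begin{equation}\label{eq:dYG}
\partial_YG_W=\frac{(\nc^2-1)D(D-1)\Gamma(D/2)^2}{2\pi^{D+2}}\,I_A,
\qquad
I_A\equiv\int_\bt\int\frac{\ud^D\rt}{|\rt|^{2D}}\,\ampli_A(\bt,\bt+\rt).
\end{equation}
This involves neither a weak field nor a large $\nc$ approximation.

The dependence on $x$ and $\xi$ first appears at one loop. (Gluon operators with a transverse separation have been studied with the same background field method in Ref.~\cite{BTC}.) We use the gauge $A^-=0$. The cutoff that separates the quantum gluons from the background removes only short-lived modes, and thus affects only the point $z_1=z_2=0$. That point contributes a constant, independent of $x$ and $\xi$. Elsewhere boost invariance makes the one-loop term homogeneous of degree $-2$ in $z_1,z_2$. There are three cases:
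\begin{itemize}
\item If $z_1$ and $z_2$ have the same sign, no line meets the shockwave. The integrals are scaleless and vanish.
\item If one of the points is at the shockwave, the field strength there can be the classical one. Such terms are proportional to $\delta(z_2)\theta(\pm z_1)/z_1$ or its mirror image. The part of their Fourier transform that is even in $\xi$ is $-C\ln|x^2-\xi^2|$ up to a constant, with some coefficient $C$. We will find that $C=0$.
\item If the signs are opposite, both classical field strengths vanish. The only diagram is then one gluon propagator, which joins the two field strengths and crosses the shockwave.
\end{itemize}

For $z_1>0>z_2$ the propagator of the transverse components is~\cite{Balitsky}
\begin{equation}
\langle a^i_a(z_1,\bt)\,a^j_b(z_2,\bt)\rangle=\delta^{ij}\int_0^\infty\frac{\ud k^-}{4\pi k^-}\int\ud^D\rt\;
K_1\,\widetilde U_{ab}(\bt+\rt)\,K_2,
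\qquad
K_n=\Big(\frac{\kappa_n}{2\pi i}\Big)^{D/2}e^{i\kappa_n\rt^2/2},
\end{equation}
where $\kappa_n=k^-/|z_n|$. Outside the shockwave we have $a^+=\mathbf{k}\cdot\mathbf{a}/k^-$ and $k^+=\mathbf{k}^2/2k^-$. The field strength is therefore $F^{+i}=\mp\frac{i}{2k^-}(\mathbf{k}^2\delta^{ij}-2k^ik^j)a^j$, with opposite signs at the two ends. With $\mathbf{k}\to-i\boldsymbol{\nabla}$ one has
\begin{equation}
(\mathbf{k}^2\delta^{ij}-2k^ik^j)K_n=\big[\kappa_n^2(\rt^2\delta^{ij}-2r^ir^j)-i(D-2)\kappa_n\delta^{ij}\big]K_n .
\end{equation}
The gauge link closes the color trace, $\langle\mathrm{Tr}\,\widetilde U^\dagger(\bt)\widetilde U(\bt+\rt)\rangle=(\nc^2-1)(1-\ampli_A)$, where the first term is the disconnected vacuum contribution. Contracting the transverse indices we get
\begin{multline}
\langle O\rangle=-(\nc^2-1)\int\ud^D\rt\,\ampli_A\int_0^\infty\frac{\ud k^-}{16\pi(k^-)^3}\,K_1K_2
\\
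\times\Big\{D\kappa_1^2\kappa_2^2\,\rt^4-(D-2)^2\kappa_1\kappa_2\big[i(\kappa_1+\kappa_2)\rt^2+D\big]\Big\}.
\end{multline}
We now set $z_1=sz$, $z_2=-\bs z$ and change the integration variable to $\kappa=\kappa_1+\kappa_2=k^-/(s\bs z)$, so that $\kappa_1\kappa_2=s\bs\kappa^2$. The three terms are given by $\int_0^\infty\ud\kappa\,\kappa^{n-1}e^{i\kappa\rt^2/2}=\Gamma(n)(2i/\rt^2)^n$ with $n=D+2$, $D+1$ and $D$. They all have the same dependence on $\rt$, and
\begin{equation}\label{eq:Phi}
\int_\bt\langle O\rangle=\frac{\Phi(s)}{z^2},\qquad
\Phi(s)=\frac{(\nc^2-1)\Gamma(D+1)}{16\pi^{D+1}}
\Big[4D(D+1)(s\bs)^{D/2}-(D-2)^2(s\bs)^{D/2-1}\Big]I_A .
\end{equation}
The essential point is that the $s$ dependence has factorized from the dipole amplitude. It is the same for all dipole sizes, and thus for all targets.

Inserting the two orderings of $z_1$ and $z_2$ into Eq.~\eqref{eq:def}, with $\ud z_1\ud z_2=z\ud z\ud s$, gives
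\begin{equation}
\frac2\pi\int_0^1\!\ud s\,\Phi(s)\!\int\frac{\ud z}{z}\cos\big(P^+z[x+(2s-1)\xi]\big)
=-\frac2\pi\int_0^1\!\ud s\,\Phi(s)\ln\big|x+(2s-1)\xi\big|+\mathrm{const}.
\end{equation}
At $\xi=0$ the momentum $xP^+$ can appear only in a ratio with the cutoff, and the sum of the classical and one-loop terms is independent of the cutoff. The total coefficient of $\ln(1/x)$ must therefore be $\partial_YG_W$, which means that $\frac2\pi\int\ud s\,\Phi+2C=\partial_YG_W$. The square bracket in Eq.~\eqref{eq:Phi} integrates to
\begin{equation}\label{eq:norm}
\big[D^2-(D-2)^2\big]\,\mathrm{B}(D/2,D/2)=4(D-1)\,\Gamma(D/2)^2/\Gamma(D).
\end{equation}
Hence $\frac2\pi\int\ud s\,\Phi$ is exactly equal to Eq.~\eqref{eq:dYG} for every $D$, and $C=0$.

Let us now subtract the forward distribution at a reference point $x_0\sim\max\{|x|,\xi\}$, using the same cutoff, close to $x_0$, in both. All large logarithms then reside in the Wilson line averages. The classical term, including its NLL evolution, cancels in the difference, and so do the one-loop constants. In the remainder $G_W$ can be replaced by $G_B$. With $Y=\ln(1/x_0)$, and up to relative order $\as^2$, we obtain
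\begin{gather}
H_B(x,\xi)-G_B(Y)=-\,\partial_YG_B(Y)\int_0^1\ud s\,h(s,\eps)\ln\frac{|x+(2s-1)\xi|}{x_0},\label{eq:bare}\\
h(s,\eps)=\frac{(1-\eps)^2P_{1-\eps}(s)-\eps^2P_{-\eps}(s)}{1-2\eps}.\label{eq:h}
\end{gather}
The function $h$ is $\Phi$ normalized to unit integral. It plays the role of a double distribution profile~\cite{Radyushkin}. At $\eps=0$ it is $P_1=6s\bs$, and Eq.~\eqref{eq:bare} becomes the expansion of Eq.~\eqref{eq:shuvaev} to first order in $\lambda$. Multiple scattering, included to all orders in $\ampli_A$, changes $G_B$ but not the profile.

\section{Collinear renormalization to all orders}

We cannot simply set $\eps=0$, because $G_B$ contains ultraviolet poles. At LL accuracy it has terms $(\as Y/\eps)^n$ for all $n$, so every power of $\eps$ in Eq.~\eqref{eq:h} contributes to the renormalized GPD.

We take a Laplace transform from $Y$ to $\omega$, and define $a=\abar/\omega$. Terms that are regular at $\omega=0$ do not contribute at large $Y$ and are dropped. The LL anomalous dimension $\gamma(a)$ is the solution of
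\begin{equation}
1=a\,\big[2\psi(1)-\psi(\gamma)-\psi(1-\gamma)\big],\qquad \gamma=a+2\zeta_3a^4+2\zeta_5a^6+\dots
\end{equation}
At this accuracy the $\msbar$ anomalous dimensions are $\gamma_{gg}=\gamma$, $\gamma_{gq}=(\cf/\nc)\gamma$ and $\gamma_{qg}=\gamma_{qq}=0$~\cite{CH}. The combination $\Gc=G+(\cf/\nc)\,x\Sigma$, with $\Sigma$ the quark singlet distribution, is thus renormalized multiplicatively. The $\beta$-function is subleading, so that $\ud a/\ud\ln\mu^2=-\eps a$, and
\begin{equation}\label{eq:Z}
\Gc_B=e^{\varphi(a)/\eps}\,\Gc,\qquad
\varphi(a)=\int_0^a\frac{\ud a'}{a'}\,\gamma(a')=a+\frac{\zeta_3}{2}a^4+\frac{\zeta_5}{3}a^6+\dots
\end{equation}
This is a property of the twist two operators, and holds also in a saturated target. At small $x$ the quark density is of relative order $\as$, so we can replace $\partial_YG_B$ by $\partial_Y\Gc_B$ in Eq.~\eqref{eq:bare}. Quarks matter only in integrals over $Y$ that extend to large $x$, where they act as color sources in the same way as gluons, with $\cf$ replacing $\nc$.

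Let us choose $x_0=2\xi$ and fix $x/\xi$. Equation~\eqref{eq:bare} then reads $H_B-G_B=\omega f(\eps)\Gc_B$, where $f$ is analytic for $|\eps|<1/2$. To renormalize it we must add the counterterm of $H(x,\xi)$ and subtract that of $G$.

The counterterms are integrals of pure poles in $\eps$ against bare distributions at a momentum fraction $y$. They start at order $\as$, and acquire large logarithms only from the region $y\gg\xi$. By Eq.~\eqref{eq:bare}, the skewness dependent part of $H_B(y,\xi)$ is of relative order $\as$ and falls like $\xi^2/y^2$ in this region. Inside a counterterm it therefore contributes only at relative order $\as^2$, and we can use the LL distribution there. Since the kernels depend only on ratios of momentum fractions, the difference of the two counterterms is a convolution in $Y$, i.e.\ a product in $\omega$. It cannot contain LL terms $a^n$, because $H_B-G_B$ has nothing to cancel their poles. Thus it has the form $\omega\,Z(a,\eps)\Gc_B$, where $Z=\sum_{n\geq1}a^nZ_n(\eps)$ and each $Z_n$ is a pure pole. We arrive at
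\begin{equation}\label{eq:ren}
H-G=\omega\,\big[f(\eps)+Z(a,\eps)\big]\,e^{\varphi/\eps}\;\Gc .
\end{equation}
Both $H-G$ and $\Gc$ are finite for every target. The product $(f+Z)e^{\varphi/\eps}$ must then be regular at $\eps=0$ at each order in $a$.

This is the type of condition that Catani and Hautmann solved recursively for the forward quark distribution~\cite{CH}. Its connection with a Borel transform goes back to the work of Ciafaloni and collaborators~\cite{CC}. In the form~\eqref{eq:ren} it can be solved exactly. Write $f=\sum_mf_m\eps^m$ and define
\begin{equation}\label{eq:F}
F=\sum_{m\geq0}f_m\,\eps^m\sum_{k=0}^m\frac{(\varphi/\eps)^k}{k!}.
\end{equation}
This is manifestly regular, and
\begin{equation}
F\,e^{-\varphi/\eps}-f=-\,e^{-\varphi/\eps}\sum_{m\geq0}f_m\sum_{k>m}\frac{\varphi^k}{k!\,\eps^{k-m}}
\end{equation}
is a pure pole, with finitely many terms at each order in $a$. It is therefore an admissible $Z$. It is also the only one. If $Z'$ is the difference of two solutions, then $Z'e^{\varphi/\eps}$ is regular. The lowest nonvanishing order of $Z'$ in $a$ would then be both regular and a pure pole, which is impossible. Setting $\eps=0$ in Eq.~\eqref{eq:F}, we see that $\msbar$ renormalization amounts to the replacement
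\begin{equation}\label{eq:borel}
f(\eps)\;\longrightarrow\;\widehat f(\varphi)=\sum_{m\geq0}f_m\frac{\varphi^m}{m!},
\qquad\text{for example}\quad\frac{1}{1-c\eps}\to e^{c\varphi}.
\end{equation}

Applying this to Eq.~\eqref{eq:bare} gives our main result. Up to corrections of relative order $\as^2$, and with $Y=\ln(1/2\xi)$,
\begin{equation}\label{eq:main}
\boxed{\;
\begin{aligned}
H(x,\xi)&=G(Y)-\int_0^1\ud s\,\ln\frac{|x+(2s-1)\xi|}{2\xi}\;\widehat h\big(s,\varphi(\abar/\omega)\big)\,\omega\,\Gc(Y),\\
\widehat h(s,\varphi)&=\oint_{|\eps|=1/4}\frac{\ud\eps}{2\pi i\,\eps}\,e^{\varphi/\eps}\,
\frac{\big[2(1-\eps)(3-2\eps)s\bs-\eps^2\big]\,\Gamma(2-2\eps)}{(1-2\eps)\,\Gamma(1-\eps)^2\,(s\bs)^{\eps}} .
\end{aligned}\;}
\end{equation}
All distributions are $\msbar$ ones at the same $\mu$ and $t$. In the expansion in $\abar$, a factor $\omega$ stands for $\partial_Y$ and $1/\omega$ for $\int_0^Y\ud Y'$. The profile $\widehat h$ has unit integral for every $\varphi$, and begins with
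\begin{equation}
\widehat h(s,\varphi)=6s\bs\Big[1-\varphi\Big(\ln s\bs+\frac53\Big)\Big]+\mathcal{O}(\varphi^2).
\end{equation}
The terms with $\varphi^m$, $m\geq1$, are the ones missing from the Shuvaev transform. Adding them to $H_{\mathrm{Sh}}$ gives a GPD that agrees with $H_{\mathrm{Sh}}$ at order $\as^0$ for any $\lambda$ and is also correct at NLL accuracy.

\section{Comparison with two-loop and forward results}

The first test is the two-loop evolution of GPDs. The conformal moments $O_j=\int\ud x\,\xi^{j-1}C_{j-1}^{5/2}(x/\xi)H$ evolve as $\ud O_j/\ud\ln\mu^2=\sum_k\gamma_{jk}\,\xi^{j-k}O_k$. Through this mixing, a singularity at $j=\omega$ is accompanied by copies at $j=\omega+n$, $n=2,4,\dots$. Their strengths follow from the expansion
\begin{equation}
e^{iyu}=\Gamma(p)(2/y)^p\sum_{l\geq0}i^l(l+p)J_{l+p}(y)\,C_l^p(u).
\end{equation}
With $p=5/2$ it expresses $\int\ud x\,e^{ix\tau}H$ as a sum over the $O_j$. After a Sommerfeld-Watson transformation, and for $\omega\to0$, the singularity at $\omega+n$ contributes a term proportional to $i^n(n+\frac32)\,\tau^{-5/2}J_{n+3/2}(\xi\tau)\,\xi^{-n}O_{\omega+n}$. On the other hand, the Fourier transform of Eq.~\eqref{eq:main} for $\tau>0$ is proportional to $\tau^{-1}\int\ud s\,\widehat h\,e^{i\xi\tau(2s-1)}$. Expanding this with $p=3/2$ and comparing, we find for the singular parts
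\begin{equation}
O_{\omega+n}=\xi^n\,\widehat b_n\,O_\omega,\qquad
\widehat b_n(\varphi)=\int_0^1\ud s\,\widehat h(s,\varphi)\,C_n^{3/2}(2s-1).
\end{equation}
Both sides evolve with $\gamma(a)$, whereas the entries $\gamma_{jk}$ with $k\geq\omega+2$ are not enhanced as $\omega\to0$. The leading poles of the mixing matrix at all loop orders are thus
\begin{equation}\label{eq:nd}
\gamma_{\omega+n,\,\omega}=\gamma(a)\,\widehat b_n\big(\varphi(a)\big).
\end{equation}
The coefficients follow from Eqs.~\eqref{eq:h} and~\eqref{eq:borel} and the standard integral
\begin{equation}
\int_0^1\ud s\,P_\nu(s)\,C_{2m}^{3/2}(2s-1)=\frac{(3/2)_m(1-\nu)_m}{m!\,(\nu+3/2)_m}.
\end{equation}
For $\nu=1-\eps$ and $n=2m$ this is $6\eps/[n(n+3)]+\mathcal{O}(\eps^2)$. We therefore predict $\gamma_{\omega+n,\omega}=6a^2/[n(n+3)]$ at two loops.

The two-loop matrix was derived by Belitsky and M\"uller from the conformal anomaly~\cite{BM}. Up to terms proportional to $\nf$ with at most a simple pole at $k=0$, its off-diagonal gluon entries are
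\begin{equation}
\gamma_{jk}=-\frac12\Big(\frac{\as}{2\pi}\Big)^2(\gamma_j^0-\gamma_k^0)\big[g_{jk}-d_{jk}(\beta_0+\gamma_k^0)\big],
\qquad d_{jk}=-\frac{2k+3}{(j-k)(j+k+3)} .
\end{equation}
The one-loop anomalous dimension in their normalization is $\gamma_k^0\simeq-4\nc/k$. The possibly singular part of $g_{jk}$ is
\begin{gather}
2\nc\,d_{jk}\,\frac{\Gamma(k)}{\Gamma(k+4)}\Big[E_{jk}\frac{\Gamma(j+4)}{\Gamma(j)}+2(j-k)(j+k+3)\Big],\\
E_{jk}=\psi\Big(\frac{j+k+4}{2}\Big)-\psi\Big(\frac{j-k}{2}\Big)+2\psi(j-k)-2\psi(j+2).\nonumber
\end{gather}
Since $E_{n0}=-2/[(n+1)(n+2)]$, the bracket vanishes at $k=0$ and $g_{jk}$ has no pole. The double pole of $\gamma_{jk}$ is then $-2a^2d_{n0}=6a^2/[n(n+3)]$, in agreement with our result for every $n$.

Beyond two loops Eq.~\eqref{eq:nd} is a prediction, since the three-loop matrix of Ref.~\cite{BCM} is available only for a few integer spins. For example,
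\begin{equation}
\gamma_{\omega+2,\,\omega}=\gamma(a)\Big[-\frac32-\frac{15}{32}e^{2\varphi}+\frac{45}{16}e^{2\varphi/3}-\frac{27}{32}e^{2\varphi/5}\Big]
=\frac35a^2-\frac{19}{50}a^3+\dots
\end{equation}

The higher orders of the renormalization step can be tested with quarks. For a quark crossing the shockwave, the Dirac trace $\mathrm{Tr}[\gamma^+(\gamma\cdot k_1)\gamma^-(\gamma\cdot k_2)]=4\,\mathbf{k}_1\cdot\mathbf{k}_2$ becomes $-4\kappa_1\kappa_2\rt^2$. The same steps as for the gluon give
\begin{multline}
\langle\bar q(z_2)\gamma^+[z_2,z_1]q(z_1)\rangle
=-\frac{\nc}{2\pi}\int\ud^D\rt\,\ampli\int_0^\infty\frac{\ud k^-}{(k^-)^2}\,\kappa_1\kappa_2\rt^2K_1K_2
\\
=\frac{\nc\Gamma(D+1)(s\bs)^{D/2}}{i\pi^{D+1}z}\int\frac{\ud^D\rt}{|\rt|^{2D}}\,\ampli .
\end{multline}
In the dilute limit $\ampli=(\cf/\nc)\ampli_A$. Fourier transforming and using Eq.~\eqref{eq:dYG}, the bare quark singlet GPD is the principal value integral
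\begin{equation}\label{eq:quark}
H_{\Sigma,B}=\frac{\nf}{3\nc}\,Q(\eps)\,\partial_YG_B\int_0^1\frac{\ud s\,P_{1-\eps}(s)}{x+(2s-1)\xi},
\qquad
Q(\eps)=\frac{1-\eps}{(1-2\eps)(1-\frac23\eps)} .
\end{equation}
The rule~\eqref{eq:borel} gives $\widehat Q=(3e^{2\varphi}+e^{2\varphi/3})/4$. At $\xi=0$ we get $x\Sigma=\frac{\nf}{3\nc}\,\omega\,\widehat Q\,\Gc$, and differentiating with respect to $\ln\mu^2$,
\begin{multline}
\gamma_{qg}=\frac{\as\nf}{3\pi}\,\frac{\gamma(a)}{a}\,\widehat Q
=\frac{\as\nf}{3\pi}\Big[1+\frac53a+\frac{14}{9}a^2+\Big(\frac{82}{81}+2\zeta_3\Big)a^3
\\
+\Big(\frac{122}{243}+\frac{25}{6}\zeta_3\Big)a^4+\Big(\frac{146}{729}+\frac{14}{3}\zeta_3+2\zeta_5\Big)a^5+\dots\Big].
\end{multline}
These are the six-loop coefficients of Catani and Hautmann~\cite{CH}. All-order results for this forward quantity are given in Ref.~\cite{BFS}, and we use it only as a check. At $x=\xi$, the identity $Q(\eps)\int\ud s\,P_{1-\eps}/s=3/(1-2\eps)$ gives the dilute quark skewness factor $12/(3+e^{-4\varphi/3})=3(1+a/3+\dots)$. Its first two terms agree with the one-loop quark distributions of Ref.~\cite{Bhatta2}.

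\section{Exclusive vector meson production}

The Born amplitude for quarkonium photoproduction is proportional to the integral of $H$ against $1/[(x-\xi+i0)(x+\xi-i0)]$~\cite{Ivanov}. We insert Eq.~\eqref{eq:main}, write $2\ln|y|=\ln(y+i0)+\ln(y-i0)$, and close the contour in the upper and lower half plane for the two terms respectively. Using the symmetry and the unit normalization of $\widehat h$, we obtain
\begin{equation}\label{eq:born}
\int\frac{\ud x\,H(x,\xi)}{(x-\xi+i0)(x+\xi-i0)}=-\frac{i\pi}{\xi}\Big[H(\xi,\xi)-\frac{i\pi}{2}\partial_YG\Big].
\end{equation}
The usual expression for the real part of the amplitude is thus unchanged. Loop corrections to the coefficient function, and the quark channel, cost an additional power of $\as$. They can compensate for it by a logarithm only at $|x|\gg\xi$, where the skewness dependence is power suppressed. At NLL accuracy, the whole error made by using the Shuvaev transform is therefore contained in $H(\xi,\xi)$ in Eq.~\eqref{eq:born}.

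At $x=\xi$ our result is $H(\xi,\xi)=G+\widehat\rho(\varphi)\,\omega\,\Gc$, with $\rho(\eps)=-\int\ud s\,h(s,\eps)\ln s$. From $-\int\ud s\,P_\nu\ln s=\psi(2\nu+2)-\psi(\nu+1)$ and the recurrence and duplication formulas for $\psi$, we find
\begin{equation}
\rho(\eps)=\psi(2-2\eps)-\psi(1-\eps)-\frac{Q(\eps)}{6}
=\ln2+\sum_{n\geq2}\frac{(-1)^n}{n-2\eps}-\frac{Q(\eps)}{6}.
\end{equation}
The rule~\eqref{eq:borel} now gives the skewness factor in closed form,
\begin{equation}\label{eq:rho}
\boxed{\;
\widehat\rho(\varphi)=1+\sum_{n\geq2}\frac{(-1)^n}{n}\big(e^{2\varphi/n}-1\big)-\frac{3e^{2\varphi}+e^{2\varphi/3}}{24}.
\;}
\end{equation}
We have $\widehat\rho(0)=5/6$, and the coefficient of $\varphi^m$ for $m\geq1$ is
\begin{equation}\label{eq:rhom}
c_m=\frac{2^m}{m!}\bigg[\sum_{n\geq2}\frac{(-1)^n}{n^{m+1}}-\frac{3+3^{-m}}{24}\bigg].
\end{equation}
The first three are
\begin{equation}
c_1=\frac{31}{18}-\frac{\pi^2}{6}\approx0.0773,\quad
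c_2=\frac{47}{27}-\frac32\zeta_3\approx-0.0623,\quad
c_3=\frac{283}{243}-\frac{7\pi^4}{540}\approx-0.0981,
\end{equation}
which gives Eq.~\eqref{eq:intro}. The term $c_1\abar G$ does not vanish as $\xi\to0$, in line with the observation of Ref.~\cite{KM}. It is of the same order as the constant term of the NLO coefficient function. For $\as=0.25$ it is just under 2\% of the Born amplitude.

The resummed correction can be bounded over the whole range where the LL anomalous dimension is real, $0\leq a\leq1/(4\ln2)$. In this range $\gamma/a=1+2\sum_{k\geq1}\zeta_{2k+1}\gamma^{2k+1}$ increases with $a$, so that $0\leq\varphi\leq\gamma\leq1/2$. The alternating sum in Eq.~\eqref{eq:rhom} lies between $0$ and $2^{-m-1}$. Hence $c_m<0$ for all $m\geq2$, and $\widehat\rho$ is concave. Dropping the terms with $m\geq4$ gives the upper bound $\widehat\rho-5/6\leq c_1\varphi+c_2\varphi^2+c_3\varphi^3<0.016$. For a lower bound it is enough, by concavity, to consider the endpoint $\varphi=1/2$. There the cubic polynomial exceeds $0.0107$, and the dropped terms add up to at most $0.126\sum_{m\geq4}1/m!<0.0066$ in absolute value. Thus a Regge term $\Gc\propto x^{-\lambda}$ with $\lambda\geq4\abar\ln2$, which includes the LL BFKL exponent, has the NLL skewness factor
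\begin{equation}
R_g=1+\lambda\,\widehat\rho\big(\varphi(\abar/\lambda)\big),\qquad \frac56\leq\widehat\rho<0.85 .
\end{equation}
In this regime the entire series changes the Shuvaev coefficient by less than 2\%.

The exponents measured at the LHC are smaller than this. The bound does not apply to them, and Eq.~\eqref{eq:main} should then be used as an integral over rapidity, as in Eq.~\eqref{eq:intro}. One should also note that $c_1$ is small because of a numerical cancellation. Terms of relative order $\as^2$, such as $\as\lambda$, may thus be comparable to it in practice.

\section{Conclusions}

We have derived the relation between the gluon GPD and the ordinary gluon distribution at small $x$, at NLL accuracy and to all orders in $\as\ln1/x$. It rests on two observations. The one-loop skewness dependence in a shockwave factorizes from the dipole amplitude in any number of dimensions, and the $\msbar$ renormalization of such a factorized expression can be solved exactly. The first explains why the Shuvaev profile appears, and shows that saturation does not modify it. The second gives the corrections to it, together with the leading small-$x$ behavior of the off-diagonal anomalous dimensions.

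The result has the usual limitations of the weak coupling approach. It assumes that the small-$x$ gluons are described by the perturbative Wilson line expansion, so it does not constrain a nonperturbative input with its own skewness at small $x$. The anomalous dimensions~\eqref{eq:nd}, being independent of the target, are not affected by this. The $\mathcal{O}(\lambda^2)$ terms of the Shuvaev transform are beyond our accuracy, and a complete NLL quarkonium amplitude would also need the NLL coefficient function. Within these limits, the conversion from the GPD measured in ultraperipheral collisions to the gluon distribution of inclusive DIS has no free parameters.

\end{document}
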